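\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{cite}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\del}{\partial}
\newcommand{\om}{\omega}
\newcommand{\us}{u_{scr}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{\bf Hawking Radiation beyond the Scrambling Time\\ in a Nonlocal Field Theory:\\ Exact Sum Rules for Gravitational Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the exact outgoing modes of a massless scalar whose coupling to a collapsing black hole of radius $a$ is smeared by the operator $e^{\ell^2\Box}$ of string field theory, regulated at large timelike momenta. Hawking radiation in this model was recently argued to end at the scrambling time $\us=2a\log(a/\ell)$. Using the radial momentum as the evolution parameter, we prove that the Bogoliubov coefficient $\beta$ does switch off by about $\us$. However, so does $\alpha$. The missing norm is a flux from the singularity at infinite momentum. The two contributions obey exact sum rules that are independent of $\ell$ and of the form factor. If the modes entering at infinite momentum are unexcited, the particle number rises monotonically to its Planck value and shows no feature at the scrambling time. The radiation can end only if the singularity keeps emitting trans-Planckian quanta at no less than the thermal rate.
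\end{abstract}

\section{Introduction}

A Hawking quantum~\cite{Hawking} detected at retarded time $u$ is blueshifted by a factor $e^{u/2a}$ when it is traced back to the collapsing matter, where $a$ is the Schwarzschild radius. Its momentum passes the string scale $1/\ell$ at the scrambling time $\us\equiv 2a\log(a/\ell)$, so later radiation may depend on UV physics. The thermal flux survives many modified dispersion relations~\cite{Unruh,BMPS,CJ96}, as well as nonlocal kinetic terms built from the covariant d'Alembertian~\cite{Kajuri}. On the other hand, a suppression after the scrambling time has been reported in models with a spacetime uncertainty relation~\cite{HIKS,HKS,HSY}. The most prominent of them is motivated by string field theory (SFT), where each leg of a vertex carries a factor $e^{\ell^2\Box}$.

Cheng, Ho and Shao~\cite{CHS} recently made the SFT proposal concrete. They wrote down a nonlocal wave equation on the Vaidya background and solved it in the static region. For a Gaussian packet of spectral width $\sigma$ centered at $u_0>\us$, they estimated that the particle number falls off as $e^{-2\sigma^2(u_0-\us)^2}$, and they concluded that a macroscopic remnant is left. Two steps in this argument were not derived. The equation, which is of infinite order in time, was not solved across the shell. In addition, the equality of the Klein--Gordon norms in the past and in the future rested on a formal Noether argument.

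In this work we settle both points. Although the equation is of infinite order in the advanced time $v$, it is of first order in the radial momentum $p$. If $p$ is taken as the evolution parameter, the entire nonlocality becomes a Hermitian term in the generator, and it drops out of the conservation law. This holds for a large class of form factors and collapse profiles.

Our main result has two parts. First, the Bogoliubov coefficients of a normalized outgoing packet satisfy the exact sum rules
\begin{equation}
\|\alpha\|^2+J_+=1+n(u_0),\qquad \|\beta\|^2+J_-=n(u_0).
\label{intro-sum}
\end{equation}
Here $J_\pm\geq0$ are fluxes of norm that enter at $p=\pm\infty$, that is, from the singularity. The function $n(u_0)$, given in eq.~\eqref{n}, contains neither $\ell$ nor the form factor, and it increases to the Planck occupation number. Second, for a Gaussian packet with $T\equiv u_0-\us\geq a$,
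\begin{equation}
\|\alpha\|+\|\beta\|\leq C\left[\Big(\frac a\ell\Big)^{3/2}\exp\Big(-\frac{\sigma^2T^2}{1+4a^2\sigma^2}\Big)+\frac aT\,e^{-ca^2/\ell^2}\right],
\label{intro-bound}
\end{equation}
with positive constants $C,c$ independent of $\ell$ and $u_0$. This proves the Gaussian shutoff of $\beta$ proposed in ref.~\cite{CHS}, but it also shows that $\|\beta\|^2$ is not the particle number. A late Hawking mode has almost no overlap with the modes inside the shell. When the modes that it does come from are included, and are taken to be in their vacuum, the particle number is exactly $n(u_0)$.

The physical picture has precedents in theories that are local in time. Jacobson stressed that a theory with a cutoff must account for the origin of the outgoing modes~\cite{Jacobson96}. For superluminal dispersion they come from the interior, and they yield thermal radiation if they start in their ground state~\cite{Corley,BBGJ}. Closest to our setting, Akhmedov et al.~\cite{Akhmedov} found dispersion relations on the Vaidya background for which late radiation depends on the state at the singularity. The new element here is an exact treatment of a collapse with infinitely many time derivatives, without WKB, near-horizon or narrow-packet approximations.

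Sec.~\ref{sec:model} introduces the evolution in $p$ and its conservation law. Sec.~\ref{sec:modes} constructs the outgoing modes and proves eq.~\eqref{intro-bound}. The radiation is computed in Sec.~\ref{sec:hawking}, and Sec.~\ref{sec:conclusion} discusses the scope of the result. We set $\hbar$ and the speed of light to one and assume $\ell\leq a/4$. As in ref.~\cite{CHS}, ``trans-Planckian'' means above $1/\ell$.

\section{Nonlocal scalar in a collapsing background}
\label{sec:model}

\subsection{Wave equation}

The background is the Vaidya metric
\begin{equation}
ds^2=-\Big(1-\frac{a(v)}r\Big)dv^2+2\,dv\,dr+r^2d\Omega^2 .
\end{equation}
In the model of ref.~\cite{CHS}, the s-wave is a two-dimensional field $\phi(v,r)$ with $r\in\mathbb R$, the potential barrier is dropped, and the outgoing sector obeys
\begin{equation}
\left[r(2\del_v+\del_r)e^{-\ell^2\Box}-a(v)\,\del_r\,e^{\ell^2\Box}\right]\phi=0,\qquad \Box=\del_r(2\del_v+\del_r).
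\end{equation}
We use the variable $\varphi=e^{-\ell^2\Box}\phi$, which equals $\phi$ for a free wave. Then
\begin{equation}
r(2\del_v+\del_r)\varphi=a(v)\,\del_r\,F(-\ell^2\Box)\,\varphi
\label{wave}
\end{equation}
with $F(z)=e^{-2z}$.

This $F$ is unbounded for timelike momenta, so a prescription is needed in a time-dependent background (see also ref.~\cite{HIKS}). We allow any entire function $F$ that is real on the real axis and satisfies
\begin{equation}
F(0)=1,\qquad |F(z)|\leq K e^{-2\re z+(\im z)^2},\qquad \Lambda\equiv\sup_{z\in\mathbb R}|F(z)|<\infty .
\label{Fclass}
\end{equation}
The SFT factor is the limit $\eta\to0^+$ of $F=e^{-2z-\eta z^2}$, which has $K=1$ and $\Lambda=e^{1/\eta}$ for $0<\eta\leq1$. A result that does not involve $\Lambda$ therefore holds uniformly as the regulator is removed.

We write the mass profile as $a(v)=a\,w(v)^2$ with $0\leq w\leq1$. Let $\mu$ be any probability measure on $[-a,0]$, describing the distribution of mass in the shell. We consider two cases:
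\begin{align}
\text{sharp shell:}&\qquad w^2(v)=\int\Theta(v-v')\,d\mu(v'),
\\
\text{smeared shell:}&\qquad w^2(v)=\int Z\Big(\frac{v-v'}d\Big)d\mu(v'),\qquad 4\ell\leq d\leq a,
\end{align}
where $Z(t)=\frac12\mathrm{erfc}(-t)$. The first case includes the thin shell of ref.~\cite{CHS}. In the second, the matter is itself smeared over at least a few string lengths.

From here to the end of Sec.~\ref{sec:modes} we use units in which $a=1$, so that $\us=2\log(1/\ell)$.

\subsection{Inner product and flux}

Let $\varphi=\int\frac{dp}{\sqrt{2\pi}}\,e^{ipr}\Phi(v,p)$, and define
\begin{equation}
F_p(\om)\equiv F\big(\ell^2p(p-2\om)\big),\qquad
R_p(\om)\equiv\frac{p\,[F_p(\om)-1]}{p-2\om}=\ell^2p^2\,\frac{F(z)-1}{z}\bigg|_{z=\ell^2p(p-2\om)} .
\label{R}
\end{equation}
Because $F(0)=1$, the function $R_p$ has no pole. In momentum space eq.~\eqref{wave} reads $i\del_p(p-2i\del_v)\Phi=w^2pF_p(i\del_v)\Phi$. We write it as the system
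\begin{align}
(p-2i\del_v)\Phi&=w\,\xi,
\label{sys1}\\
i\del_p\xi&=p\,w\,\Phi+B_p\,\xi,\qquad B_p\equiv w\,R_p(i\del_v)\,w .
\label{sys2}
\end{align}
The first equation introduces $\xi$ and ensures that the field is free wherever $a(v)=0$.

We regard $\xi_p\equiv\xi(\cdot,p)$ as a vector in $L^2(dv)$, with norm $\|\cdot\|$ and scalar product $(\cdot,\cdot)$. All the nonlocality is contained in $B_p$. By eq.~\eqref{R}, it is a bounded \emph{Hermitian} operator, with
\begin{equation}
\|B_p\|\leq\sup_{\om\in\mathbb R}|R_p(\om)|\leq C_F\,\ell^2p^2,\qquad C_F\equiv\sup_{z\in\mathbb R}\left|\frac{F(z)-1}z\right|<\infty .
\label{Bnorm}
\end{equation}
By a solution we always mean one of locally finite norm: $\xi_p$ is continuous in $p$ as a vector of $L^2(dv)$, and for every bounded interval $I$, $|p|^{1/2}\Phi(v,\cdot)$ is bounded and continuous in $v$ as a vector of $L^2(I)$.

Eq.~\eqref{sys1} gives $\im(w\xi^*\Phi)=\del_v|\Phi|^2$. Together with eq.~\eqref{sys2}, this implies
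\begin{equation}
\del_p|\xi|^2-2p\,\del_v|\Phi|^2=2\im(\xi^*B_p\xi).
\label{local}
\end{equation}
The right-hand side integrates to zero over $v$, since $B_p$ is Hermitian. Hence
\begin{equation}
\left[\,2\int_{p_1}^{p_2}dp\,p\,|\Phi(v,p)|^2\right]_{v=-\infty}^{v=+\infty}=\|\xi_{p_2}\|^2-\|\xi_{p_1}\|^2 .
\label{balance}
\end{equation}
The expression in brackets is the Klein--Gordon norm in the momentum window $[p_1,p_2]$. Thus $\|\xi_p\|^2$ is the total norm that is redshifted through the momentum $p$. By polarization, the same identity holds for the inner product of two solutions.

Eq.~\eqref{sys1} is equivalent to $\del_v(e^{ipv/2}\Phi)=\frac i2e^{ipv/2}w\xi$. As $w$ is square-integrable on $v<0$, every solution becomes a free wave in the past, with amplitude
\begin{equation}
A(p)\equiv\lim_{v\to-\infty}e^{ipv/2}\Phi(v,p).
\end{equation}
Its Bogoliubov coefficients are
\begin{equation}
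\alpha(p)=\sqrt{2p}\,A(p),\qquad\beta(p)=\sqrt{2p}\,A(-p)\qquad(p>0),
\end{equation}
and $\|\alpha\|$, $\|\beta\|$ denote their norms in $L^2(0,\infty)$. We say that a solution has \emph{no outgoing wave} if $\int_I|p||\Phi|^2dp\to0$ as $v\to+\infty$ for every bounded $I$.

\subsection{Evolution in momentum}
\label{sec:evolution}

Let us add a source $E_p(v)$ with $\int\|E_p\|dp<\infty$ on bounded intervals to the right-hand side of eq.~\eqref{sys2}. We shall show that for any $\xi_0\in L^2(dv)$ there is exactly one solution with no outgoing wave, and that it obeys
\begin{equation}
\left(\|\xi_P\|^2+2\int_0^Pdp\,p\,|A(p)|^2\right)^{1/2}\leq\|\xi_0\|+\left|\int_0^Pdp\,\|E_p\|\right|
\label{energy}
\end{equation}
for all real $P$. Note that both terms on the left are non-negative for either sign of $P$.

Denote the square of the left-hand side by $Q(P)$. Repeating the derivation of eq.~\eqref{balance} with the source gives $Q'(P)=2\im(\xi_P,E_P)$, so $|Q'|\leq2\|E_P\|\sqrt Q$. This proves eq.~\eqref{energy}, and with it uniqueness.

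For existence, first omit $B_p$, and let $\xi_0$ and $E$ vanish for $v>V$. We solve eq.~\eqref{sys1} by
\begin{equation}
\Phi(v,p)=-\frac i2\int_v^\infty dv'\,e^{ip(v'-v)/2}\,w(v')\,\xi_p(v').
\end{equation}
Since $w\in L^2(-\infty,V)$, the map $\xi_p\mapsto pw\Phi$ is bounded on $L^2(-\infty,V)$. Eq.~\eqref{sys2} is then a linear ordinary differential equation with a bounded generator, and its Dyson series converges. Now integrate eq.~\eqref{local} over $[v,\infty)$ only. As $B_p$ is absent, the argument above bounds $\big(2\int_0^Pp|\Phi(v,p)|^2dp\big)^{1/2}$ by the right-hand side of eq.~\eqref{energy}, uniformly in $v$. The solution therefore extends by continuity to all $\xi_0$ and $E$, and it still has no outgoing wave.

Finally, we restore $B_p$ by treating $B_p\xi$ as part of the source and iterating. By eq.~\eqref{Bnorm}, the $k$-th correction on $|p|\leq P$ is bounded by a constant times $(C_F\ell^2P^3)^k/k!$. The iteration converges for every $P$, which completes the construction. No initial-value problem in $v$ has been used.

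\section{Outgoing modes}
\label{sec:modes}

\subsection{Solution in the static geometry}

For $w=1$ and $\im\om>0$, the system is solved by $\xi=X_p(\om)e^{-i\om v}$ and $\Phi=Y_p(\om)e^{-i\om v}$, where
\begin{equation}
Y_p=\frac{X_p}{p-2\om},\qquad i\del_pX_p=G_pX_p,\qquad G_p(\om)\equiv\frac{pF_p(\om)}{p-2\om}=1+\frac{2\om}{p-2\om}+R_p(\om).
\label{static}
\end{equation}
Integrating, with $\arg(p-2\om)\in(-\pi,0)$,
\begin{equation}
X_p(\om)=(p-2\om)^{-2i\om}\exp\Big[-ip-i\int_0^pdq\,R_q(\om)\Big].
\label{X}
\end{equation}
The boundary value at real $\om$ is the outgoing mode of ref.~\cite{CHS} in our variables. The momentum-space method goes back to ref.~\cite{BMPS}. Since $R_q$ is real for real $\om$, we have, exactly,
\begin{equation}
|X_p(\om)|^2=\begin{cases}1&(p>2\om),\\ e^{-4\pi\om}&(p<2\om).\end{cases}
\label{modulus}
\end{equation}

The flux does not decay at large $|p|$, even though the Fourier transform of the original field $\phi$ is damped like a Gaussian. Indeed, $X_p$ tends to nonzero constants as $p\to\pm\infty$, which in position space means poles $1/(r\pm i0)$. Equivalently, the position $r=i\del_p$ takes the value $G_p(\om)$ on the mode, and this tends to zero. A flux at $p=\pm\infty$ is thus a flux from the singularity.

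A static wave packet with profile $\psi$ is
\begin{equation}
\begin{pmatrix}\xi^s\\ \Phi^s\end{pmatrix}(v,p)=\int_{-1/\ell}^{1/\ell}\frac{d\om}{\sqrt{2\pi}}\,\psi(\om)\,e^{-i\om(v-u_0)}\begin{pmatrix}X_p(\om)\\ Y_p(\om)\end{pmatrix}.
\label{packet}
\end{equation}
We begin with the dense set of profiles
\begin{equation}
\psi(\om)=(1-\ell^2\om^2)\,g(\om),\qquad g\ \text{entire}.
\label{profiles}
\end{equation}
For these, the integral is taken along the contour $\mathcal C_\gamma$ made of straight segments through $-1/\ell$, $-1/\ell+i\gamma$, $1/\ell+i\gamma$ and $1/\ell$. It does not depend on the height $\gamma\in(0,1/4\ell]$. We write $\om=x+iy$ and note that
\begin{equation}
\int_{-\infty}^\infty\frac{dp}{|p-2\om|^2}=\frac\pi{2y}.
\label{pole}
\end{equation}

The norm of $Y_p(\om)e^{-i\om v}$ in $L^2(I)$ is therefore $O(y^{-1/2}e^{yv})$. By dominated convergence, $\Phi^s\to0$ in $L^2(I)$ as $v\to-\infty$. Eqs.~\eqref{balance} and~\eqref{modulus} then give the Klein--Gordon norm of the outgoing wave:
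\begin{equation}
\lim_{v\to+\infty}2\int_{p_1}^{p_2}dp\,p\,|\Phi^s|^2=\|\xi^s_{p_2}\|^2-\|\xi^s_{p_1}\|^2=\int_{p_1/2}^{p_2/2}d\om\,(1-e^{-4\pi\om})\,|\psi(\om)|^2 .
\label{outnorm}
\end{equation}
At large $r$, the singularity of $Y_p$ at $p=2\om$ produces the usual wave $e^{-i\om u}$, with $u\simeq v-2r-2\log r$. Its constant phase depends on $\ell$ only through $\int_0^{2\om}R_q\,dq=O(\ell^2\om^3)$. Hence $u_0$ is the retarded time of the packet, up to a shift that stays bounded as $\ell\to0$.

\subsection{Solution across the collapsing shell}
\label{sec:across}

We define the \emph{out-mode} of the collapsing geometry as the solution of eqs.~\eqref{sys1} and~\eqref{sys2} for which
\begin{equation}
\Phi-\Phi^s\ \text{has no outgoing wave},\qquad \xi_0=w\,\xi^s_0 .
\label{outmode}
\end{equation}
The first condition specifies what the distant detector measures. The second excludes the Hawking partner, as the $i\epsilon$ prescription does in ref.~\cite{CHS}. To see this, note that the static equation has one more solution at each real frequency, with the opposite $i\epsilon$. This is the partner. It has no outgoing wave but has nonzero $\xi_0$, so fixing $\xi_0$ fixes its admixture.

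The function $\xi^s_0$ is independent of the form factor, and it is a fixed profile translated to $v=u_0$. For a packet emitted well after the collapse, the second condition is therefore imposed where the geometry is static. The factor $w$ is a convention that matters only for the onset of the radiation. By eq.~\eqref{energy}, dropping it changes $\alpha$, $\beta$ and $\xi_P$ by at most $\|(1-w)\xi_0^s\|$.

To construct the out-mode, we switch the static solution on with a smooth step $\zeta(v)$. For a smeared shell we take $\zeta=w^2$. For a sharp shell we take a fixed smooth function that rises from $0$ at $v=0$ to $1$ at $v=1$, and we set $\zeta/w=\zeta'/w=0$ for $v\leq0$. The trial functions
\begin{equation}
\Phi^t=\zeta\,\Phi^s,\qquad \xi^t=\frac{\zeta\,\xi^s-2i\zeta'\,\Phi^s}{w}
\end{equation}
solve eq.~\eqref{sys1}, have the required outgoing wave, and have $A=0$. They solve eq.~\eqref{sys2} up to a source $E$, and they miss the condition at $p=0$ by $D\equiv\xi^t_0-w\xi^s_0$. Using $i\del_pX_p=pF_pY_p$, we find that $E$ and $D$ are superpositions, as in eq.~\eqref{packet}, of
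\begin{align}
E_p(\om)&=pF_p(\om)Y_p\Big(\frac\zeta w-w\Big)e^{-i\om v}
+pY_p\,w\,F_p(i\del_v)\big[(1-\zeta)e^{-i\om v}\big]
+2(\del_pY_p)\frac{\zeta'}w\,e^{-i\om v},
\label{E}\\
D(\om)&=\Big[X_0\Big(\frac\zeta w-w\Big)-2iY_0\frac{\zeta'}w\Big]e^{-i\om v}.
\label{D}
\end{align}
In Sec.~\ref{sec:estimates} we prove that, for $|x|\leq1/\ell$ and $0<y\leq1/4\ell$,
\begin{equation}
\|D(\om)\|+\int_{-\infty}^\infty dp\,\|E_p(\om)\|\leq C\,\ell^{-3/2}\,\frac{e^{2\pi|x|+y^2+y\us}}{y}.
\label{key}
\end{equation}
The constant $C$ depends only on $K$ for a smeared shell, and only on $K$ and $\Lambda$ for a sharp shell.

The factor $1/y$ is harmless on $\mathcal C_\gamma$, because the profile~\eqref{profiles} vanishes at the end points. Sec.~\ref{sec:evolution} thus provides a solution with source $E$, initial value $D$ and no outgoing wave. Subtracting it from the trial functions gives the out-mode, which is unique by eq.~\eqref{energy}. The same inequality yields
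\begin{equation}
\|\alpha\|+\|\beta\|\leq C\,\ell^{-3/2}\int_{\mathcal C_\gamma}|d\om|\,\frac{|\psi(\om)|}y\,e^{2\pi|x|+y^2-y(u_0-\us)} .
\label{contour}
\end{equation}

Next, apply eq.~\eqref{balance} between $0$ and $P$ to the out-mode and to the static packet. Their outgoing norms agree, so
\begin{equation}
\|\xi_P\|^2+2\int_0^Pdp\,p\,|A(p)|^2=\|w\,\xi_0^s\|^2+\|\xi^s_P\|^2-\|\xi^s_0\|^2
\label{sumP}
\end{equation}
for every real $P$. By eq.~\eqref{modulus}, the right-hand side is independent of $F$, and it is at most
\begin{equation}
\|\psi\|_*^2\equiv\int d\om\,\max(1,e^{-4\pi\om})\,|\psi(\om)|^2 .
\label{star}
\end{equation}
The maps from $\psi$ to $\alpha$, $\beta$ and $\xi_P$ are therefore contractions for all $\ell$, $F$, $w$ and $u_0$. The out-mode and eq.~\eqref{sumP} extend by continuity to every square-integrable profile on $|\om|\leq1/\ell$.

\subsection{Estimate of the remainder}
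\label{sec:estimates}

We now prove eq.~\eqref{key}. The value of $C$ may change from line to line.

\subsubsection{The static mode}

Consider the larger rectangle $|x|\leq3/2\ell$, $|y|\leq1/2\ell$. On it, eq.~\eqref{Fclass} gives
\begin{equation}
|F_q(\om)|\leq Ke^{-\ell^2q^2+6\ell|q|}\leq Ce^{-\ell^2q^2/2}.
\label{Fbound}
\end{equation}
For $|q|\leq4/\ell$, the variable $z$ in eq.~\eqref{R} stays in a fixed disk, so $|R_q|\leq C$. For $|q|\geq4/\ell$, we have $|q/(q-2\om)|\leq4$, so $|G_q|\leq Ce^{-\ell^2q^2/2}$. Both functions are analytic in $\om$ and real for real $\om$. Cauchy's estimate on disks of radius $1/4\ell$ then shows that, in the range of eq.~\eqref{key},
\begin{equation}
|\im R_q|\leq C\ell y\quad(|q|\leq4/\ell),\qquad |\im G_q|\leq C\ell y\,e^{-\ell^2q^2/2}\quad(|q|\geq4/\ell).
\end{equation}
Each of these integrates over $q$ to at most $Cy$.

For $|p|\leq4/\ell$, the first factor in eq.~\eqref{X} has modulus
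\begin{equation}
|p-2\om|^{2y}e^{2x\arg(p-2\om)}\leq(7/\ell)^{2y}e^{2\pi|x|}.
\end{equation}
For larger $|p|$ we integrate $\del_p\log|X_p|=\im G_p$. Altogether,
\begin{equation}
\sup_{p\in\mathbb R}|X_p(\om)|\leq e^{2\pi|x|+y(\us+C)} .
\label{Xbound}
\end{equation}
This is where the scrambling time enters. In the local theory $|X_p|$ grows like $|p|^{2y}$ without bound, because an infinite redshift takes an infinite time. With the form factor, it takes a time of at most $\us+O(1)$.

\subsubsection{The shell}

We need three bounds on the functions of $v$ in eqs.~\eqref{E} and~\eqref{D}:
\begin{align}
\|(\zeta/w-w)\,e^{-i\om v}\|&\leq Ce^{y},
\label{b1}\\
\|(\zeta'/w)\,e^{-i\om v}\|&\leq C\ell^{-1/2}e^{y+y^2/4},
\label{b2}\\
\big\|F_p(i\del_v)[(1-\zeta)e^{-i\om v}]\big\|&\leq Cy^{-1/2}e^{y+y^2/4}(1+\ell|p|)^{-2}.
\label{b3}
\end{align}
For a sharp shell, the first two hold because $\zeta/w-w$ and $\zeta'/w$ are bounded and supported in $[-1,1]$. For a smeared shell, $\zeta/w-w=0$, and the Cauchy--Schwarz inequality gives
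\begin{equation}
\frac{\zeta'(v)^2}{\zeta(v)}\leq\frac1{d^2}\int\frac{Z'^2}{Z}\Big(\frac{v-v'}d\Big)\,d\mu(v').
\end{equation}
The function $Z'^2/Z$ is integrable on $t<0$ and is at most $e^{-2t^2}$ on $t>0$. Since $v'\leq0$, the square of the left-hand side of eq.~\eqref{b2} is at most $Cd^{-1}e^{d^2y^2/2}$, which suffices.

For eq.~\eqref{b3}, let $h(k)=\int dv\,e^{ikv}\zeta'(v)$. The Fourier transform of $(1-\zeta)e^{-i\om v}$ at real frequency $\nu$ is $h(\nu-\om)/[i(\nu-\om)]$. By Plancherel's theorem, the left-hand side of eq.~\eqref{b3} is at most
\begin{equation}
(2y)^{-1/2}\sup_{\nu\in\mathbb R}|F_p(\nu)\,h(\nu-\om)|,\qquad\text{where}\quad|F_p(\nu)|\leq Ke^{-2\ell^2p^2+4\ell^2p\nu}.
\end{equation}
For a smeared shell, $d\geq4\ell$ implies $|h(\nu-\om)|\leq e^{y^2/4}e^{-4\ell^2(\nu-x)^2}$. Completing the square in $\nu-x$ bounds the supremum by $Ke^{y^2/4}e^{-\ell^2p^2+4\ell|p|}$. The constant $\Lambda$ is not needed.

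For a sharp shell, $|h(\nu-\om)|\leq Ce^y(1+|\nu-x|)^{-2}$. If $|p|\leq8/\ell$, we use $|F_p|\leq\Lambda$. If $|p|>8/\ell$ and $|\nu|\leq|p|/4$, we use $|F_p|\leq Ke^{-\ell^2p^2}$. In the remaining case, $|\nu-x|\geq|p|/8$, and we use $|F_p|\leq\Lambda$ again. This proves eq.~\eqref{b3}.

\subsubsection{The momentum integral}

By eq.~\eqref{pole} and the Cauchy--Schwarz inequality,
\begin{equation}
\int dp\,\frac{|p|}{|p-2\om|}\,(1+\ell|p|)^{-2}\leq Cy^{-1/2}\ell^{-3/2}.
\end{equation}
Together with eqs.~\eqref{Fbound}, \eqref{b1} and~\eqref{b3}, this controls the first two terms of eq.~\eqref{E}. For the third term we use eq.~\eqref{b2} and
\begin{equation}
\del_pY_p=-\frac{(1+ipF_p)X_p}{(p-2\om)^2},\qquad\int dp\,|\del_pY_p|\leq\frac C{\ell y}\sup_p|X_p| .
\end{equation}
In eq.~\eqref{D} we use $|Y_0|\leq|X_0|/2y$. Each contribution is at most $C\ell^{-3/2}y^{-1}e^{2y+y^2/4}\sup_p|X_p|$. Inserting eq.~\eqref{Xbound}, and absorbing the factor $e^{(C+2)y}$ into a constant times $e^{3y^2/4}$, we obtain eq.~\eqref{key}.

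\subsection{After the scrambling time}
\label{sec:after}

Take the Gaussian $g(\om)=e^{-(\om-\om_0)^2/4\sigma^2}$ in eq.~\eqref{profiles}. Up to slowly varying factors and exponentially small tails, this is the packet used in ref.~\cite{CHS}. Let $T=u_0-\us\geq1$, and choose
\begin{equation}
\bar\sigma^2\equiv\frac{\sigma^2}{1+4\sigma^2},\qquad\gamma=\min\Big(2\bar\sigma^2T,\ \frac1{4\ell}\Big).
\end{equation}
The $y$-dependent part of the exponent in eq.~\eqref{contour}, including that of $|g|$, is $y^2/4\bar\sigma^2-yT$. This is at most $-yT/2$ on the whole contour.

On the vertical sides, $|1-\ell^2\om^2|\leq3\ell y$, and the Gaussian in $x$ supplies a factor $e^{-c/\ell^2}$ that absorbs $e^{2\pi/\ell}$ and all powers of $\ell$. These sides contribute at most $CT^{-1}e^{-c/\ell^2}$. The horizontal side contributes at most $C\ell^{-3/2}e^{-\gamma T/2}$. If $\gamma=2\bar\sigma^2T$, the exponential equals $e^{-\bar\sigma^2T^2}$. Otherwise $T\geq1/(8\bar\sigma^2\ell)$, and this term is again at most $CT^{-1}e^{-c/\ell^2}$. Therefore
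\begin{equation}
\|\alpha\|+\|\beta\|\leq C\left[\ell^{-3/2}e^{-\bar\sigma^2T^2}+T^{-1}e^{-c/\ell^2}\right],
\label{shutoff}
\end{equation}
which is eq.~\eqref{intro-bound}. The constants now also depend on $\om_0$ and $\sigma$. They do not depend on $\ell$, $u_0$ or the mass distribution, and for a smeared shell they do not depend on the regulator.

The shutoff is not special to Gaussians. The translates of $g$ span a dense subspace for the norm~\eqref{star}, and so do the corresponding profiles~\eqref{profiles} on $|\om|\leq1/\ell$. These profiles tend to the Gaussians themselves as $\ell\to0$. Since $\psi\mapsto\alpha,\beta$ are contractions, every fixed square-integrable profile of bounded support satisfies
\begin{equation}
\lim_{u_0\to\infty}\big(\|\alpha\|+\|\beta\|\big)=0,\qquad
\lim_{\ell\to0}\ \sup_{u_0\geq(1+\delta)\us}\big(\|\alpha\|+\|\beta\|\big)=0
\label{general}
\end{equation}
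for every $\delta>0$. The first limit holds at any fixed $\ell$ for which the support lies in $|\om|\leq1/\ell$.

\subsection{Before the scrambling time}
\label{sec:before}

At early times the flux from the singularity should play no role. We verify this for the shell $w=\Theta(v)$, with a fixed form factor and a fixed profile of bounded support.

As trial functions, take the static packet for $v>0$ and its continuous extension by a free wave for $v<0$. Then $\xi^t=\Theta\xi^s$. Eqs.~\eqref{sys1} and~\eqref{outmode} hold exactly, while eq.~\eqref{sys2} holds up to the source $\Theta R_p(i\del_v)(1-\Theta)\xi^s$. Eqs.~\eqref{Bnorm} and~\eqref{energy} give
\begin{equation}
\|\xi_P-\Theta\,\xi_P^s\|\leq C_F\,\ell^2|P|^3\,\|\psi\|_* .
\end{equation}
Let $0<\delta<2/3$ and $|P|=\ell^{-2/3+\delta/2}$, so that this error vanishes as $\ell\to0$. In the same limit, eq.~\eqref{X} shows that $e^{iP}\xi^s_P$ approaches a fixed square-integrable function translated to $v=u_0-2\log|P|$. For $u_0\leq(\frac23-\delta)\us$, this point tends to $-\infty$, and so $\|\Theta\xi_P^s\|\to0$. By eq.~\eqref{sumP}, $\|\xi_p\|$ can only decrease at larger $|p|$. Hence
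\begin{equation}
\lim_{\ell\to0}\ \sup_{u_0\leq(2/3-\delta)\us}\ \lim_{p\to\pm\infty}\|\xi_p\|=0 .
\label{early}
\end{equation}
Early Hawking modes come entirely from the region inside the shell, as in the local theory.

\section{Hawking radiation}
\label{sec:hawking}

\subsection{Sum rules}

We now restore $a$. A Hawking particle is described by a profile $\Psi(\om)$ with compact support in $0<\om<1/\ell$ and $\int|\Psi|^2d\om=1$. By eq.~\eqref{outnorm}, the normalized out-mode has $\psi=\Psi/\sqrt{1-e^{-4\pi a\om}}$. For $|P|>2/\ell$ the right-hand side of eq.~\eqref{sumP} depends only on the sign of $P$. Thus $\|\xi_P\|$ is monotonic there, and the fluxes
\begin{equation}
J_\pm\equiv\lim_{P\to\pm\infty}\|\xi_P\|^2
\end{equation}
exist. Taking $P\to\pm\infty$ in eq.~\eqref{sumP}, we obtain
\begin{equation}
\|\alpha\|^2+J_+=1+n(u_0),\qquad\|\beta\|^2+J_-=n(u_0),
\label{sum}
\end{equation}
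where $n(u_0)=\|w\xi_0^s\|^2$. From eq.~\eqref{X} at $p=0$,
\begin{equation}
n(u_0)=\int_{-\infty}^\infty dv\,\frac{a(v)}a\left|\int_0^\infty\frac{d\om}{\sqrt{2\pi}}\,\frac{\Psi(\om)\,(2a\om)^{-2ia\om}}{\sqrt{e^{4\pi a\om}-1}}\,e^{-i\om(v-u_0)}\right|^2 .
\label{n}
\end{equation}
Neither $\ell$ nor $F$ appears. Since $a(v)$ is non-decreasing, so is $n(u_0)$, and by Plancherel's theorem
\begin{equation}
\lim_{u_0\to\infty}n(u_0)=\bar n\equiv\int_0^\infty d\om\,\frac{|\Psi(\om)|^2}{e^{4\pi a\om}-1}.
\label{planck}
\end{equation}
The limit is approached on a time scale set by the packet and the shell alone.

The nonlocality only decides how each sum in eq.~\eqref{sum} is divided between the shell and the singularity. After the scrambling time, eq.~\eqref{general} gives $J_+\to1+\bar n$ and $J_-\to\bar n$.

\subsection{Annihilation operator}

Following Hawking, we define $\hat b_\Psi$ as the inner product of the out-mode with the field in the future, and evaluate it with the conservation law. The polarized form of eq.~\eqref{balance} gives
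\begin{equation}
\hat b_\Psi=\int_0^\infty dp\,\big[\alpha^*(p)\,\hat a_p-\beta^*(p)\,\hat a_p^\dagger\big]+\hat c_+-\hat c_-^\dagger .
\label{b}
\end{equation}
Here $\hat a_p$ are the Minkowski annihilation operators in the past. The operators $\hat c_+$ and $\hat c_-^\dagger$ represent the boundary terms $(\xi_P,\hat\xi_P)$ at $P\to+\infty$ and $P\to-\infty$. For a real field $\xi_{-p}=-\xi_p^*$, so these terms are the annihilation and creation parts of a single set of modes.

The derivation in ref.~\cite{CHS} amounts to eq.~\eqref{b} without the last two terms. That expression gives
\begin{equation}
[\hat b_\Psi,\hat b_\Psi^\dagger]=\|\alpha\|^2-\|\beta\|^2\longrightarrow0
\end{equation}
after the scrambling time. It does not describe a field in its vacuum. A low-energy mode far from the black hole must have $[\hat b_\Psi,\hat b_\Psi^\dagger]=1$, whether it is occupied or not.

One might try to avoid the boundary terms by changing the condition at $p=0$. Suppose that some other solution has the same outgoing wave, no flux at $p=\pm\infty$, and Bogoliubov coefficients $\alpha',\beta'$. Its inner products with itself and with the out-mode are
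\begin{equation}
\|\alpha'\|^2-\|\beta'\|^2=1,\qquad\int_0^\infty dp\,(\alpha^*\alpha'-\beta^*\beta')=1 .
\end{equation}
The Cauchy--Schwarz inequality then gives
\begin{equation}
1+2\|\beta'\|^2\geq\frac1{\|\alpha\|^2+\|\beta\|^2}.
\label{noflux}
\end{equation}
If such a solution exists at all, its particle number diverges in the limits~\eqref{general}. Forbidding the flux cannot turn the radiation off.

We therefore keep the boundary terms and quantize them by the same rule as the $\hat a_p$: commutators are given by the conserved inner product. The $\hat c_\pm$ then commute with each other and with $\hat a_p,\hat a_p^\dagger$, and
\begin{equation}
[\hat c_\pm,\hat c_\pm^\dagger]=J_\pm .
\end{equation}
The difference of the two sum rules~\eqref{sum} now gives $[\hat b_\Psi,\hat b^\dagger_\Psi]=1$ at all times.

\subsection{Time dependence of the particle number}

The Minkowski vacuum in the past, $\hat a_p|0\rangle=0$, does not fix the state of the modes that enter at infinite momentum. The simplest choice is that they are also unexcited,
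\begin{equation}
\hat c_\pm|0\rangle=0 .
\label{vacuum}
\end{equation}
This is an assumption on the state. It is the analogue of the short-distance vacuum condition of ref.~\cite{Jacobson93}, imposed only in the limit $|p|\to\infty$. It also expresses the physical idea behind the model, that modes far above the string scale are left undisturbed by the background.

With eq.~\eqref{vacuum}, eqs.~\eqref{b} and~\eqref{sum} give the exact result
\begin{equation}
\langle0|\hat b_\Psi^\dagger\hat b_\Psi|0\rangle=\|\beta\|^2+J_-=n(u_0)\ \xrightarrow{\ u_0\to\infty\ }\ \int_0^\infty d\om\,\frac{|\Psi(\om)|^2}{e^{4\pi a\om}-1}.
\label{final}
\end{equation}
The late-time spectrum is Planckian at the temperature $1/4\pi a$, with no correction in $\ell/a$. The decrease of $\|\beta\|^2$ around the scrambling time is compensated exactly by the growth of $J_-$. Since eq.~\eqref{final} is independent of $F$, it is unchanged when the regulator is removed, for both types of shell.

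Finally, we ask what a different state would have to do to stop the radiation. The positive-norm part of eq.~\eqref{b} defines a normalized annihilation operator,
\begin{equation}
\hat a_+\equiv\frac1{\sqrt{1+n}}\Big[\int_0^\infty dp\,\alpha^*(p)\,\hat a_p+\hat c_+\Big],\qquad[\hat b_\Psi,\hat a_+^\dagger]=\sqrt{1+n}.
\end{equation}
In an arbitrary state, let $N=\langle\hat b_\Psi^\dagger\hat b_\Psi\rangle$ and $N_+=\langle\hat a_+^\dagger\hat a_+\rangle$. Applying the Cauchy--Schwarz inequality to the two terms of the commutator, we get
\begin{equation}
\sqrt{(1+N)(1+N_+)}+\sqrt{NN_+}\geq\sqrt{1+n(u_0)} .
\end{equation}
If $N\to0$ at late times, then $\liminf N_+\geq\bar n$. When the field starts in the Minkowski vacuum, $N_+$ counts only quanta that enter at infinite momentum. To silence the black hole, the singularity must therefore supply trans-Planckian quanta indefinitely, with at least the Planck occupation number in each late packet.

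\section{Conclusion}
\label{sec:conclusion}

We have solved the SFT-motivated wave equation through a gravitational collapse by evolving in the radial momentum. The solution confirms that the contribution of the initial vacuum disappears after the scrambling time, and it extends this statement to general packets, form factors and shells. It also shows that the Klein--Gordon norm is not conserved between the past and the future. The form factor lets modes of high momentum leave the interior, and they take over as the origin of Hawking radiation. The sum rules~\eqref{sum} make the replacement exact. In this model, the exponential softness of the interaction does not by itself produce a macroscopic remnant.

Our results concern the two-dimensional model of ref.~\cite{CHS}, with its choice of outgoing modes and without back-reaction or grey-body factors. They do not address the different quantization proposed in refs.~\cite{HIKS,Chang}, the noncommutative model of ref.~\cite{HSY}, or string field theory itself. Two technical questions also remain. We have shown that the sum rules are independent of the timelike regulator, and that the bound~\eqref{shutoff} is uniform in it for smeared shells, but not that the modes themselves converge when it is removed. We have also not determined how the sums are divided between $\frac23\us$ and $\us$. Neither question affects eq.~\eqref{final}.

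The remaining physical input is the state at the singularity, which a complete theory would have to derive from the dynamics of the core. A regular core need not help the remnant scenario. In superluminal models with an inner horizon, the returning partners amplify bosonic Hawking radiation~\cite{Laser}. It would be interesting to know whether this also happens when the potential $a/r$ is smeared.

\end{document}
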